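# An isomorphism theorem for arbitrary compact symmetric triads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baba and Ikawa showed that a commuting pair of involutions of a given compact simple Lie algebra is determined, up to conjugacy and exchange, by its root multiplicities. They asked for a classification of non-commuting pairs. We prove an isomorphism theorem for arbitrary indecomposable pairs of positive rank on compact semisimple Lie algebras, without fixing the Lie algebra. Every isomorphism of multiplicity data lifts, with exactly four families of exceptions, in which the two Lie algebras have different dimensions. We also determine when the two involutions can be exchanged. This classifies all compact symmetric triads up to simultaneous conjugacy.

## 1. Introduction

### 1.1. Definitions

A *triad* $T=(\mathfrak g,\theta_1,\theta_2)$ is a compact semisimple Lie algebra with two automorphisms satisfying $\theta_i^2=1$. Put
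$$\tau=\theta_1\theta_2,\qquad T^{\rm op}=(\mathfrak g,\theta_2,\theta_1),\qquad \exp H=e^{\operatorname{ad}H},\qquad \mathbf e(x)=e^{2\pi\sqrt{-1}x}.$$
Inner products come from the negative of the Killing form. All results hold verbatim for the simply connected group and for the adjoint group.

An *isomorphism* $T\to T'$ is a Lie algebra isomorphism $\varphi$ with $\varphi\theta_i=\theta_i'\varphi$ for $i=1,2$. If one exists we write $T\equiv T'$. Matsuki's coarser relation $T\sim T'$ also allows $\theta_2$ to be conjugated separately by an inner automorphism.

A triad is *indecomposable* if $\langle\theta_1,\theta_2\rangle$ permutes the simple ideals transitively. Every triad is uniquely a direct sum of indecomposable ones.

Let $\mathfrak g=\mathfrak k_i\oplus\mathfrak m_i$ be the $(\pm1)$-eigenspace decomposition for $\theta_i$. Let $\mathfrak a$ be maximal abelian in $\mathfrak m_1\cap\mathfrak m_2$. It is unique up to $\exp(\mathfrak k_1\cap\mathfrak k_2)$, and $r=\dim\mathfrak a$ is the *rank*. For a nonconstant affine function $\beta=\alpha+x$ on $\mathfrak a$, where $\alpha\in\mathfrak a^*$ and $x\in\mathbb R$, put
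$$m(\beta)=\dim\{Z\in\mathfrak g_{\mathbb C}:\ [H,Z]=2\pi\sqrt{-1}\,\alpha(H)Z\ \ (H\in\mathfrak a),\ \ \tau Z=\mathbf e(x)Z\}.$$
We call $(\mathfrak a,m)$ the *datum* of $T$, and we call $\beta$ a *root* if $m(\beta)>0$. An *isomorphism of data* is a linear bijection $f:\mathfrak a\to\mathfrak a'$ with $m'(\beta)=m(\beta\circ f)$ for all $\beta$.

If the involutions commute, the datum is Ikawa's symmetric triad with multiplicities $(\tilde\Sigma,\Sigma,W;m,n)$, with $n(\alpha)=m(\alpha+\frac12)$. Isomorphism of data is then the relation $\equiv$ of [BI2].

For $H\in\mathfrak a$ put $T_H=(\mathfrak g,\theta_1,\theta_2\exp H)$. It has the same $\mathfrak a$, and its roots are the translates $\beta(\,\cdot+H)$, with the same multiplicities. Hermann's decomposition $G=K_1(\exp\mathfrak a)K_2$ (see [M1]) gives
$$T'\sim T\iff T'\equiv T_H\text{ for some }H\in\mathfrak a.\tag{1}$$
In particular, $\sim$ and $\equiv$ coincide in rank zero.

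### 1.2. Previous results

The theorem to be improved is the following.

> **Baba–Ikawa [BI2, §4.5].** Let $T,T'$ be commutative triads on the same simple Lie algebra. If their data are isomorphic, then $T\equiv T'$ or $T^{\rm op}\equiv T'$.

Question (3) at the end of [BI2] asks for the classification of non-commutative triads under $\equiv$. The related results known to me are these.

- Commuting pairs were classified by Berger and by Helminck (see [Hm]).
- Matsuki [M1, M2] classified all triads under $\sim$, computed their root systems, and described $K_1\backslash G/K_2$. Another proof for simple $\mathfrak g$, and the list of self-dual $\sim$-classes, are in [BI1].
- Multiplicities of Hermann actions, including non-commutative ones, are computed or used in [W, O, BIO, BK].
- For a single involution, Solonenko [S] proved that multiplicity-preserving isomorphisms of restricted root systems lift.
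- Heintze and Groß [HG] related pairs of involutions, up to $\sim$ and exchange, to involutions of the second kind of affine Kac–Moody algebras. These are classified by affine Satake diagrams [BBBR]; see also [RV].

The idea of using an affine Satake diagram comes from the last group of papers. Proposition 4 below is a finite-dimensional version of their uniqueness theorem which keeps track of the base point and of the map on $\mathfrak a$.

### 1.3. New results

For $k\ge1$ define a triad $T^{[k]}$ on
$$\{u:\mathbb Z\to\mathfrak g:\ u(n+k)=\tau u(n)\}\cong\mathfrak g^k$$
by the involutions $u\mapsto\theta_1u(-\,\cdot)$ and $u\mapsto\theta_1u(1-\cdot)$. Their product is the shift $u\mapsto u(\cdot+1)$. This triad is indecomposable if $T$ is. Identifying $\mathfrak a$ with constant functions, we have
$$m^{[k]}(\alpha+x)=m(\alpha+kx).\tag{2}$$
For a symmetric pair $(\mathfrak u,\mathfrak k)$ with involution $\rho$, put $\operatorname{Db}(\mathfrak u,\mathfrak k)=(\mathfrak u,\rho,\rho)^{[2]}$.

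In the following table, $(\mathfrak g,\mathfrak k_1,\mathfrak k_2)$ denotes the commutative triad with these fixed algebras listed in [BI2, §4.3].

**Table 1.**

| Row | $E$ | $E'$ |
|---|---|---|
| (a), $n\ge2$ | $(\mathfrak{su}(2n),\mathfrak{so}(2n),\mathfrak{sp}(n))$ | $\operatorname{Db}(\mathfrak{su}(n)^2,\text{diagonal})$ |
| (b) | $(\mathfrak e_6,\mathfrak{sp}(4),\mathfrak f_4)$ | $\operatorname{Db}(\mathfrak{su}(6),\mathfrak{sp}(3))$ |
| (c), $p\ge3$ | $(\mathfrak{so}(2p+2),\mathfrak{so}(2p+1),\mathfrak{so}(p+1)^2)$ | $\operatorname{Db}(\mathfrak{so}(p+2),\mathfrak{so}(p+1))$ |
| (d), $p\ge2$ | $(\mathfrak{su}(2p+2),\mathfrak u(2p+1),\mathfrak s(\mathfrak u(p+1)^2))$ | $(\mathfrak{so}(2p+4),\mathfrak{so}(2)\oplus\mathfrak{so}(2p+2),\mathfrak u(p+2))$ |

**Theorem A.** *Let $T,T'$ be indecomposable triads of positive rank, and let $f$ be an isomorphism of their data. Exactly one of the following holds.*

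1. *$f$ extends to an isomorphism $T\to T'$, or $-f$ extends to an isomorphism $T^{\rm op}\to T'$.*
2. *$\dim\mathfrak g\ne\dim\mathfrak g'$. After possibly interchanging $T,T'$ and replacing either by its opposite, $T\sim E^{[k]}$ and $T'\sim E'^{[k]}$ for some row of Table 1 and some $k\ge1$.*

*Conversely, $E^{[k]}$ and $E'^{[k]}$ have isomorphic data for every row and every $k$.*

Taking $\mathfrak g=\mathfrak g'$ gives the Baba–Ikawa theorem without commutativity, with "simple" weakened to "indecomposable", and with a lift of the given isomorphism. Among simple Lie algebras, the datum also determines $\mathfrak g$, except in the rank one family (d).

The next theorem settles the ambiguity between $T$ and $T^{\rm op}$.

**Theorem B.** *An indecomposable triad satisfies $T\equiv T^{\rm op}$ if and only if $\theta_1$ and $\theta_2$ are conjugate in $\operatorname{Aut}\mathfrak g$.*

Let $P$ be a component of the complement in $\mathfrak a$ of the zero sets of the roots. For indecomposable $T$ of positive rank, $P$ is a simplex (§3). Let $\beta_j$, $j\in J$, be the smallest roots that are positive on $P$ and vanish on its respective walls. The *marked diagram* is the set $J$ together with the numbers $2\langle\beta_i,\beta_j\rangle/|\beta_i|^2$ and the labels $(m(\beta_j),m(2\beta_j))$. Inner products of affine functions mean those of their gradients. Let $\Gamma$ be the symmetry group of the marked diagram. It acts on $\bar P$ by permuting the walls.

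**Theorem C.** *Let $T,T'$ be indecomposable triads of positive rank.*

1. *$T\equiv T'$ if and only if their data are isomorphic and $(\mathfrak g,\theta_1)\cong(\mathfrak g',\theta_1')$.*
2. *The map $H\mapsto T_H$ induces a bijection from $\bar P/\Gamma$ onto the set of $\equiv$-classes in the $\sim$-class of $T$.*

Together with Matsuki's list of $\sim$-classes, this answers Question (3) of [BI2]. The groups $\Gamma$ for simple $\mathfrak g$ are listed in §8.

The proofs use the list of affine Dynkin diagrams and Araki's list of finite Satake diagrams. They do not use the classification of triads. From [BI2] we take only the multiplicities of the examples in Table 1.

In particular we do not use the proof in [BI2, §4.5]. That proof infers $\langle\alpha,2Y\rangle\in2\pi\mathbb Z$ for all $\alpha$ from the fact that twisting by $Y$ preserves the datum. This inference fails in type (III-$A_r$), where every commuting twist preserves the datum. The lifting statement of Theorem A covers such cases.

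## 2. One automorphism

Let $\tau$ be any automorphism of $\mathfrak g$, and let $\mathfrak s$ be maximal abelian in $\mathfrak g^\tau$. For a nonconstant affine function $a=\lambda+x$ on $\mathfrak s$, let $\mathfrak g_a\subset\mathfrak g_{\mathbb C}$ be the subspace on which $\operatorname{ad}H=2\pi\sqrt{-1}\lambda(H)$ for $H\in\mathfrak s$, and $\tau=\mathbf e(x)$. Put $\Delta=\{a:\mathfrak g_a\ne0\}$.

We use two standard facts [OV, Ch. 4, §4], [K, Ch. 8].

**(F1)** The centralizer $\mathfrak t$ of $\mathfrak s$ is maximal abelian in $\mathfrak g$. A generic element of $\mathfrak s=\mathfrak t^\tau$ defines a $\tau$-stable simple system $\Pi$ of roots of $\mathfrak t$. Restriction identifies the $\tau$-orbits in $\Pi$ with a basis of $\mathfrak s^*$. This is a simple system of the *folded* root system, which consists of the linear parts of $\Delta$.

**(F2)** Each $\mathfrak g_a$, $a\in\Delta$, is a line, and $\Delta$ is a reduced affine root system on $\mathfrak s$. It has one irreducible component for each cycle of $\tau$ on the simple ideals. Suppose a cycle consists of $k$ ideals of type $X_N$, on which $\tau^k$ has order $e$ modulo inner automorphisms. Then the component is the set of real roots of type $X_N^{(e)}$, and its simple roots satisfy
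$$\sum n_va_v=\delta:=\frac1{ek},$$
where the $n_v$ are the coprime positive marks of the diagram.

The case $k>1$ follows from the case $k=1$. Indeed, an $\mathbf e(x)$-eigenvector of $\tau$ is determined by its component in one ideal, which is an arbitrary $\mathbf e(kx)$-eigenvector of $\tau^k$.

**Lemma 1.** *A linear bijection $\Phi:\mathfrak s\to\mathfrak s'$ matching $\Delta$ with $\Delta'$ extends to an isomorphism $\mathfrak g\to\mathfrak g'$ intertwining $\tau$ and $\tau'$.*

*Proof.* We may assume there is one cycle. Define $\Pi,\Pi'$ by generic elements corresponding under $\Phi$.

Let $\lambda$ be the restriction of an orbit of size $d$ in $\Pi$. Its weight space is the sum of $d$ root lines, which $\tau$ permutes cyclically. Hence $\{x:\lambda+x\in\Delta\}$ is a coset of $\frac1d\mathbb Z$. Thus $\Phi$ preserves the orbit sizes.

Choose $H_0\in\mathfrak s$ such that $-\lambda(H_0)$ lies in this coset for every such $\lambda$. Then $\mu=\tau\exp H_0$ and $\mu'=\tau'\exp\Phi H_0$ permute Chevalley generators adapted to the compact forms.

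If $e=1$, the folded system is $X_N$ and all orbits have size $k$. If $e>1$, the folding is either $A_{2l}\to BC_l$, with orbits of size $2k$, or one of
$$A_{2l-1}\to C_l,\qquad D_{l+1}\to B_l,\qquad E_6\to F_4,\qquad D_4\to G_2,$$
with orbits of sizes $k$ and $ek$. For $e>1$ the folded diagram has no symmetry.

It follows that $(X_N,e,k)$ is the same on both sides, and that the bijection of orbits lifts to an equivariant diagram isomorphism $\Pi\to\Pi'$. The corresponding map of Chevalley generators extends $\Phi$ and intertwines $\mu,\mu'$. It therefore intertwines $\tau,\tau'$. ∎

**Lemma 2.** *Suppose $\tau$ has one cycle. An automorphism $z$ that commutes with $\tau$ and fixes $\mathfrak s$ pointwise lies in $\langle\tau\rangle\exp\mathfrak s$.*

*Proof.* The map $z$ preserves $\mathfrak t$, $\Pi$, and each $\tau$-orbit in $\Pi$. After multiplication by a power of $\tau$, it preserves a connected component of $\Pi$. There it commutes with $\tau^k$ and preserves the orbits of $\tau^k$. The symmetry group of that component is $1$, $\mathbb Z_2$ or $S_3$, so $z$ acts on it as a power of $\tau^k$.

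After a further multiplication, $z$ fixes this component pointwise, and hence fixes all of $\Pi$. It then acts on the simple root lines by unit scalars that are constant on orbits. By (F1), $z\in\exp\mathfrak s$. ∎

## 3. The affine Satake diagram

In §§3–6 all triads are indecomposable of rank $r\ge1$.

Let $\mathfrak z$ be the centralizer of $\mathfrak a$ in $\mathfrak g^\tau$. Since $\theta_1=\theta_2$ on $\mathfrak g^\tau$, maximality of $\mathfrak a$ gives
$$\theta_1=-1\text{ on }\mathfrak a,\qquad\theta_1=1\text{ on }\mathfrak z\cap\mathfrak a^\perp.\tag{3}$$
Choose $\mathfrak s\supset\mathfrak a$ as in §2. Then $\mathfrak s\subset\mathfrak z$, and $\sigma=-\theta_1|_{\mathfrak s}$ is the orthogonal involution with fixed space $\mathfrak a$. Since $\theta_1$ inverts $\tau$,
$$\theta_1\mathfrak g_a=\mathfrak g_{-a\circ\sigma}.\tag{4}$$
So $\sigma$ preserves $\Delta$. Moreover, $m(\beta)$ is the number of $a\in\Delta$ that restrict to $\beta$.

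Take $p_0\in P$ and an alcove $Q$ of $\Delta$ with $p_0\in\bar Q$. Let $(a_v)_{v\in I}$ be the simple roots of $Q$. We also write $I$ for their Dynkin diagram.

The elements of $\Delta$ vanishing at $p_0$ are exactly those vanishing on $\mathfrak a$. They form a finite root system $\Delta_0$, whose simple roots are indexed by $I_\bullet=\{v:a_v(p_0)=0\}$. Call these vertices *black* and the others *white*. Let $w_\bullet$ be the longest element of the Weyl group of $\Delta_0$.

The map $\sigma$ fixes $p_0$ and acts as $-1$ on $\Delta_0$. Hence it commutes with $w_\bullet$, and $\sigma Q=w_\bullet Q$. So $\varepsilon=w_\bullet\sigma$ induces an involution of $I$. On $I_\bullet$ this is the opposition involution, which preserves each component. We have
$$a_v\circ\sigma\in a_{\varepsilon v}+\sum_{b\in I_\bullet}\mathbb Za_b.\tag{5}$$
Also $\mathfrak a$ is the set of $\varepsilon$-fixed points at which the black roots vanish:
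$$\mathfrak a=\{H\in\mathfrak s:\ a_b(H)=0\ (b\in I_\bullet),\ \ a_v(H)=a_{\varepsilon v}(H)\ (v\in I)\}.\tag{6}$$

We call $(I,I_\bullet,\varepsilon)$ the *Satake diagram* of $T$. By indecomposability, $I$ is connected or has two components exchanged by $\varepsilon$. In the latter case both have the same $\delta$.

Let $J$ be the set of $\varepsilon$-orbits of white vertices, and put $\beta_j=a_v|_{\mathfrak a}$ for $v\in j$. By (F2) and (6), the functions $\beta_j$ identify $\mathfrak a$ with the affine hyperplane
$$\sum_{j\in J}N_j\beta_j=\delta\tag{7}$$
in $\mathbb R^J$. Here $N_j>0$ is the sum of the $n_v$ over those $v\in j$ that lie in a fixed component of $I$.

Thus $|J|=r+1$, and the $\beta_j$ form a basis of the affine functions on $\mathfrak a$. Every root is an integer combination of them with coefficients of one sign. Hence $P=\{\beta_j>0\text{ for all }j\}$, and these $\beta_j$ are the ones defined in §1.3. We call the elements of $J$ *nodes*.

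The datum determines the inner product on $\mathfrak a$, because
$$|H|^2=4\pi^2\sum_{\alpha\ne0,\ 0\le x<1}m(\alpha+x)\alpha(H)^2.\tag{8}$$
So the marked diagram depends only on the datum and $P$.

**Lemma 3.** *Let $\emptyset\ne L\subsetneq J$. The subdiagram on $I_\bullet\cup\bigcup_{j\in L}j$ is the ordinary Satake diagram of a semisimple symmetric pair. Its simple restricted roots are the linear parts of the $\beta_j$, $j\in L$, with multiplicities $m(\beta_j)$ and $m(2\beta_j)$.*

*Proof.* Choose $q\in\bar P$ at which exactly the $\beta_j$ with $j\in L$ vanish. The algebra $\mathfrak h=\mathfrak g^{\tau\exp q}$ is $\theta_1$-stable. An element of $\mathfrak h$ commuting with $\mathfrak a$ lies in $\mathfrak z$. By (3), $\mathfrak a$ is therefore maximal abelian in $\mathfrak h\cap\mathfrak m_1$.

The roots of $(\mathfrak h,\mathfrak s)$ are the linear parts of the $a\in\Delta$ with $a(q)=0$. The stated vertices give a simple system for them, compatible with $\sigma$ by (5). The required pair is $([\mathfrak h,\mathfrak h],\theta_1)$. ∎

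## 4. From the Satake diagram to the triad

Suppose $\psi:I\to I'$ is an isomorphism of Satake diagrams and $\delta=\delta'$. By (F2) there is a unique affine bijection $\Phi:\mathfrak s\to\mathfrak s'$ with $a'_{\psi v}\circ\Phi=a_v$ for all $v$. It matches $\Delta$ with $\Delta'$, and by (6) it maps $\mathfrak a$ onto $\mathfrak a'$. Write $\Phi=\Phi_0+H$, with $\Phi_0$ linear and $H\in\mathfrak a'$.

**Proposition 4.** *Either $\Phi_0|_{\mathfrak a}$ extends to an isomorphism $T\to T'_H$, or $-\Phi_0|_{\mathfrak a}$ extends to an isomorphism $T^{\rm op}\to T'_H$.*

*Proof.* Replace $T'$ by $T'_H$ and apply Lemma 1 to $\Phi_0$. We may then assume that both triads have the same $\mathfrak g,\tau,\mathfrak s,\mathfrak a$, and that $\Phi_0$ is the identity. The automorphism $z=\theta_1'\theta_1$ commutes with $\tau$. By (3) it fixes $\mathfrak z$ pointwise.

*Two cycles.* Write $\mathfrak g=\mathfrak g_+\oplus\mathfrak g_-$ accordingly. Both $\theta_1$ and $\theta_1'$ exchange the summands. Let $c$ equal $z$ on $\mathfrak g_+$ and the identity on $\mathfrak g_-$. The involutions $c\theta_1c^{-1}$ and $\theta_1'$ agree on $\mathfrak g_-$, hence everywhere. Since $c$ commutes with $\tau$ and fixes $\mathfrak s$, it is the required isomorphism.

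*One cycle.* By Lemma 2, $z=\tau^n\exp H_1$ with $n\in\mathbb Z$ and $H_1\in\mathfrak s$. So $z$ acts on $\mathfrak g_a$ by $\chi(a)$, where
$$\chi(\lambda+x)=\mathbf e(\lambda(H_1)+nx).$$
We have $\chi(a_b)=1$ for black $b$, because $\mathfrak g_{a_b}\subset\mathfrak z_{\mathbb C}$. From $\theta_1z\theta_1=z^{-1}$ and (4) we get $\chi(a\circ\sigma)=\chi(a)$ for $a\in\Delta$. By (5), $\chi(a_v)=\chi(a_{\varepsilon v})$.

Since the $\beta_j$ form a basis of the affine functions on $\mathfrak a$, there are $Y\in\mathfrak a$ and $t\in\mathbb R$ such that
$$\chi(\lambda+x)=\mathbf e(\lambda(Y)+tx)$$
whenever $\lambda+x$ is one of the $a_v$. The formula then holds on the lattice spanned by the $a_v$. This lattice contains $\Delta$ and the constant function $1$. Since $\chi(1)=1$, we get $t\in\mathbb Z$. The spaces $\mathfrak g_a$ generate $\mathfrak g_{\mathbb C}$, so $z=\tau^t\exp Y$.

Put $c=\tau^{\lceil t/2\rceil}\exp(Y/2)$. It commutes with $\tau$, fixes $\mathfrak a$, and is inverted by $\theta_1$ and by $\theta_2$.

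If $t$ is even, then $c\theta_1c^{-1}=z\theta_1=\theta_1'$. So $c$ is an isomorphism $T\to T'$.

If $t$ is odd, then $c\theta_2c^{-1}=z\tau\theta_2=\theta_1'$. So $c\theta_2$ conjugates $\theta_2$ to $\theta_1'$ and $\tau^{-1}$ to $\tau$. It is an isomorphism $T^{\rm op}\to T'$, and it equals $-1$ on $\mathfrak a$. ∎

## 5. From the marked diagram to the Satake diagram

For $j\in J$, let the *piece* $V_j\subset I$ consist of the vertices in $j$ and the components of $I_\bullet$ adjacent to them. Since $I_\bullet$ has finite type, the pieces cover $I$. Two distinct pieces intersect in a union of black components.

By Lemma 3, $V_j$ is a Satake diagram of real rank one. Araki's list [A] (also [He, Ch. X, Table VI]) gives the following possibilities. Here $\Omega_j$ is the automorphism group of $V_j$, and $\kappa_j=|a_v|^2/|\beta_j|^2$ for $v\in j$.

| Type | Real form | Label | Black part | $\Omega_j$ | $\kappa_j$ |
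|---|---|---|---|---|---|
| $\mathsf R_1$ | $\mathfrak{so}(1,2)$ | $(1,0)$ | empty | $1$ | 1 |
| $\mathsf R_2$ | $\mathfrak{so}(1,3)$ | $(2,0)$ | empty | $\mathbb Z_2$ | 2 |
| $\mathsf R_p$, $p\ge3$ | $\mathfrak{so}(1,p+1)$ | $(p,0)$ | diagram of $\mathfrak{so}(p)$ | $\mathbb Z_2$ for even $p$, else $1$ | 2 |
| $\mathsf U_p$, $p\ge1$ | $\mathfrak{su}(1,p+1)$ | $(2p,1)$ | $A_{p-1}$ | $\mathbb Z_2$ | 4 |
| $\mathsf S_p$, $p\ge1$ | $\mathfrak{sp}(1,p+1)$ | $(4p,3)$ | $A_1\sqcup C_p$ | $1$ | 4 |
| $\mathsf O$ | $\mathfrak f_{4(-20)}$ | $(8,7)$ | $B_3$ | $1$ | 4 |

The label determines the type. We need the following descriptions.

- $\mathsf R_2$ consists of two non-adjacent white vertices. All other types are connected.
- $\mathsf U_p$ is $A_{p+1}$ with both ends white. All types other than $\mathsf R_2$ and $\mathsf U_p$ have one white vertex.
- $\mathsf R_4$ is $\bullet-\circ-\bullet$.
- $\mathsf S_p$ is $C_{p+2}$ with its second vertex white. We call its black components $A_1$ and $C_p$ the *head* and the *tail*.

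**Proposition 5.** *Every isomorphism $J\to J'$ of marked diagrams lifts to an isomorphism of Satake diagrams, unless $(I,I')$ is, up to order, one of the following pairs.*

| Row | Rank | Type of all nodes | $I$ | $I'$ |
|---|---|---|---|---|
| (a) | $r\ge1$ | $\mathsf R_2$ | $A_{2r+1}^{(1)}$, with $\varepsilon$ the half-turn | two copies of $A_r^{(1)}$ |
| (b) | $2$ | $\mathsf R_4$ | $E_6^{(1)}$, with centre and ends black | $A_5^{(1)}$, alternately coloured |
| (c) | $1$ | $\mathsf R_p$, $p\ge3$ | disjoint pieces, white vertices joined by a simple bond | the extended diagram of $\mathfrak{so}(p+2)$, black part shared |
| (d) | $1$ | $\mathsf U_p$, $p\ge2$ | $A_{2p+1}^{(1)}$, disjoint pieces | $D_{p+2}^{(1)}$, black part shared |

*Proof.* Identify $J'$ with $J$ by the given isomorphism.

### 5.1. Rank at least two

By Lemma 3, the numbers $2\langle\beta_i,\beta_j\rangle/|\beta_i|^2$ with $i\ne j$ are nonpositive integers. By (7), the gradients satisfy exactly one linear relation up to scale, and its coefficients are positive. So $J$ is a connected affine Dynkin diagram. It is a tree or a simply laced cycle.

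Apply Lemma 3 to $\{i,j\}$. If $i,j$ are not adjacent, then $V_i,V_j$ are disjoint and no bond joins them. If they are adjacent, the full subdiagram $V_{ij}=V_i\cup V_j$ is the Satake diagram of a simple real Lie algebra of real rank two. Let $\Omega_{ij}\subset\Omega_i\times\Omega_j$ be its group of automorphisms preserving both pieces. Araki's list gives the following, with $p\ge1$.

| Real form | Types of $V_i,V_j$ | $V_i\cap V_j$ | $\Omega_{ij}$ |
|---|---|---|---|
| $\mathfrak{sl}_3(\mathbb R)$, $\mathfrak g_{2(2)}$ | $\mathsf R_1,\mathsf R_1$ | empty | $1$ |
| $\mathfrak{so}(2,p+2)$ | $\mathsf R_1,\mathsf R_p$ | empty | $1\times\Omega_j$ |
| complex $A_2,B_2,G_2$ | $\mathsf R_2,\mathsf R_2$ | empty | diagonal $\mathbb Z_2$ |
| $\mathfrak{su}(2,p+2)$ | $\mathsf R_2,\mathsf U_p$ | empty | diagonal $\mathbb Z_2$ |
| $\mathfrak e_{6(-14)}$ | $\mathsf R_6,\mathsf U_4$ | $A_3$ | diagonal $\mathbb Z_2$ |
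| $\mathfrak{sl}_3(\mathbb H)$ | $\mathsf R_4,\mathsf R_4$ | $A_1$ | $1$ |
| $\mathfrak{sp}(2,2)$ | $\mathsf R_4,\mathsf R_3$ | $A_1$ | $1$ |
| $\mathfrak{sp}(2,p+2)$ | $\mathsf R_4,\mathsf S_p$ | $A_1$ | $1$ |
| $\mathfrak{so}^*(10)$ | $\mathsf R_4,\mathsf U_2$ | $A_1$ | $1\times\Omega_j$ |
| $\mathfrak e_{6(-26)}$ | $\mathsf R_8,\mathsf R_8$ | $D_4$ | $1$ |

The marked edge determines the real form. So for every edge there is an isomorphism $V_{ij}\to V'_{ij}$ respecting both pieces.

Call a node *special* if its type is $\mathsf R_4$ or $\mathsf R_8$. The table shows two things.

- **(P1)** The projection $\Omega_{ij}\to\Omega_i$ is onto, unless $i$ is special and $V_i\cap V_j\ne\emptyset$.
- **(P2)** If $i$ or $j$ is special, then $\Omega_{ij}$ is the product of its two projections.

**Suppose $J$ is a tree.** We construct isomorphisms $\psi_j:V_j\to V_j'$ such that $\psi_i,\psi_j$ have a common extension to $V_{ij}$ for every edge. These glue to the required lift, because any two vertices lie in a union of two pieces.

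For each special $i$, we first choose $\psi_i$ so that it extends to $V_{ij}$ for every neighbour $j$. By (P1), only the neighbours with $V_i\cap V_j\neq\emptyset$ impose a condition. If there is at most one such neighbour, the choice is possible.

No vertex lies in three pieces, since $J$ has no triangle. So if there are several such neighbours, then $V_i$ has type $\mathsf R_4$ and there are exactly two, which meet $V_i$ in its two different black vertices. The same holds in $I'$. An isomorphism $V_i\to V_i'$ is determined by the image of either black vertex. The two conditions therefore agree.

Now root the tree at any node. If the root is not special, choose its map arbitrarily. Proceed outwards along edges from $i$ to $j$. In every case $\psi_i$ extends to $V_{ij}$, by (P1) or by its choice.

If $j$ is not special, let $\psi_j$ be the restriction of such an extension. If $j$ is special, then $\psi_i$ and $\psi_j$ each extend to $V_{ij}$, and by (P2) they have a common extension. This finishes the tree case.

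**Suppose $J$ is a cycle.** Every edge has restricted root system $A_2$. So all nodes have the same type $\mathsf R_p$, with $p\in\{1,2,4,8\}$.

- If $p=1$, then $I=J$.
- If $p=2$, then $I\to J$ is a double covering with deck transformation $\varepsilon$. It is connected or trivial.
- Let $p=4$. If some black vertex lies in three pieces, the three nodes are pairwise adjacent. Then $r=2$ and $I=E_6^{(1)}$, coloured as in (b). Otherwise $I$ is an alternately coloured cycle.
- If $p=8$, all pieces share one black $D_4$. Hence $r=2$, and $I=E_6^{(1)}$ with its three ends white.

In each of these diagrams every symmetry of $J$ lifts. So the only exceptions are (a) and (b).

### 5.2. Rank one

Now $J=\{0,1\}$ and $I=V_0\cup V_1$. A bond lying in neither piece joins a white vertex of $V_0$ to a white vertex of $V_1$. Call such a bond a *bridge*.

We distinguish five cases. Within each case we show that the ordered pair of types and the ratio $|\beta_0|/|\beta_1|$ determine $I$, up to an isomorphism respecting both pieces. We also record which types can occur. We use the list of affine diagrams [K, Ch. 4].

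**Case 1: $I$ is disconnected.** The involution $\varepsilon$ exchanges the components of $I$ but preserves each black component. So there are no black vertices. The types are $(\mathsf R_2,\mathsf R_2)$, and each component has the Cartan matrix of $J$.

**Case 2: $I$ has two vertices.** The types are $(\mathsf R_1,\mathsf R_1)$, and $I=J$.

**Case 3: $I$ is a cycle with at least three vertices.** The possible pieces are $\mathsf R_1,\mathsf R_2,\mathsf R_4,\mathsf U_p$.

If one piece is $\mathsf R_4$, both its black vertices also belong to the other piece. That piece is then $\mathsf R_4$, and $I$ is an alternately coloured square.

Otherwise no black vertex is shared, and the pieces partition the cycle. If both are disconnected, the types are $(\mathsf R_2,\mathsf R_2)$ and $I$ is a square with the half-turn. If both are arcs, the types are $(\mathsf U_p,\mathsf U_q)$ or, up to order, $(\mathsf U_p,\mathsf R_1)$. In each instance the types determine $I$.

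**Case 4: $I$ is a tree with at least three vertices, and the pieces are disjoint.**

If both pieces are connected, there is exactly one bridge. Its ends are $\varepsilon$-fixed, so each piece has one white vertex.

If exactly one piece is $\mathsf R_2$, each of its vertices lies on exactly one bridge, and $\varepsilon$ exchanges these two bridges.

The types $(\mathsf R_2,\mathsf R_2)$ are impossible, since $\varepsilon$ would act freely on the three bonds of the tree.

The numbers $\kappa_j$ and $|\beta_0|/|\beta_1|$ determine the ratio of the lengths of the white roots. This determines the multiplicity and direction of the bridges, and hence determines $I$. Note that $\mathsf U_p$ can be paired only with $\mathsf R_2$.

Suppose both pieces contain black vertices, and let $a_0,a_1$ be their white roots. By (5), the gradient of $a_j$ is the gradient of $\beta_j$ plus a combination of the black roots of $V_j$. These two black spans are orthogonal to each other and to $\mathfrak a$. Hence
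$$\tfrac12|a_0||a_1|\le|\langle a_0,a_1\rangle|=|\langle\beta_0,\beta_1\rangle|\le|\beta_0||\beta_1|.$$
So $\kappa_0\kappa_1\le4$, and the types are $(\mathsf R_p,\mathsf R_q)$.

**Case 5: $I$ is a tree, and the pieces intersect.** Both pieces contain black vertices, so both are connected. Their intersection is therefore a single black component $Y$, and there are no bridges. Thus $I$ is obtained by gluing the pieces along $Y$.

First suppose $Y$ is the tail of a piece $\mathsf S_p$.

- If $p=1$, both ends of its double bond have another neighbour. The only affine diagrams with such a bond are $F_4^{(1)}$ and $E_6^{(2)}$. So the other piece is a simply laced path on three vertices with a black end, namely $\mathsf R_4$.
- If $p\ge2$, the other piece has a black component $C_p$. It is $\mathsf S_p$, or it is $\mathsf R_5$ and $p=2$. Gluing two copies of $\mathsf S_p$ along their tails gives a diagram with a double bond and with a branch vertex having two arms of length two. No affine diagram has this form.

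So a tail is shared only for $(\mathsf S_1,\mathsf R_4)$ and $(\mathsf S_2,\mathsf R_5)$. For these types the gluing is unique. Indeed, using the head in the first pair gives the finite diagram $C_5$, and the second pair has no other common component.

For all other pairs of types no tail is shared, so $Y$ is determined in each $V_j$ up to $\Omega_j$. Every automorphism of $Y$ extends to an element of $\Omega_j$, except when $Y=D_4$. In that case both pieces are $\mathsf R_8$. The two possible gluings give $D_5^{(1)}$ and the finite diagram $E_6$, and the latter is excluded. So the types determine $I$ throughout Case 5.

In this case $(\mathsf U_p,\mathsf U_q)$ forces $p=q\ge2$. Likewise $(\mathsf R_p,\mathsf R_q)$ forces $p=q\ge3$ and $p\ne4$, because $(\mathsf R_3,\mathsf R_4)$ and $(\mathsf R_4,\mathsf R_4)$ give the finite diagrams $C_4$ and $A_5$.

**Comparison.** If $I$ and $I'$ fall under the same case, the isomorphism lifts. By the restrictions just recorded, the only pairs of types that can occur in two cases are:

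- $(\mathsf R_2,\mathsf R_2)$, in Cases 3 and 1;
- $(\mathsf R_4,\mathsf R_4)$, in Cases 4 and 3;
- $(\mathsf R_p,\mathsf R_p)$ with $p\ge3$, $p\ne4$, in Cases 4 and 5;
- $(\mathsf U_p,\mathsf U_p)$ with $p\ge2$, in Cases 3 and 5.

Each time, the diagram from Case 3 or 5 forces $|\beta_0|=|\beta_1|$. These are the pairs (a) with $r=1$, (c) and (d). ∎

## 6. Proof of Theorem A

Choose $P'=f(P)$. By (8), $f$ induces an isomorphism of marked diagrams, with $\beta_j'\circ f=\beta_j$.

Suppose this isomorphism lifts to the Satake diagrams. Then $N_j=N_j'$, so $\delta=\delta'$ by (7). The map $\Phi$ of §4 restricts to $f$ on $\mathfrak a$. In particular $\Phi(0)=0$, and Proposition 4 gives alternative 1.

Before treating the remaining case, we examine Table 1. By [BI2, §4.3] and (2), $E$ and $E'$ have the same roots and multiplicities, as follows.

| Row | Roots | Multiplicities | Dimensions of the two algebras |
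|---|---|---|---|
| (a) | $A_{n-1}+\frac12\mathbb Z$ | $2$ | $4n^2-1$ and $4n^2-4$ |
| (b) | $A_2+\frac12\mathbb Z$ | $4$ | $78$ and $70$ |
| (c) | $A_1+\frac12\mathbb Z$ | $p$ | $(p+1)(2p+1)$ and $(p+1)(p+2)$ |
| (d) | $\pm\alpha+\frac12\mathbb Z$; $\ \pm2\alpha+\mathbb Z$ | $2p$; $\ 1$ | $(2p+1)(2p+3)$ and $(p+2)(2p+3)$ |

In each row the marked diagram is that of the same row of Proposition 5, and $\sum_j\beta_j=\frac12$. By (2), $E^{[k]}$ and $E'^{[k]}$ have isomorphic data, with this marked diagram and with $\sum_j\beta_j=1/(2k)$. This proves the converse assertion of the theorem.

Their dimensions differ, so alternative 1 fails for them. By what we have already proved, their Satake diagrams must form the corresponding exceptional pair of Proposition 5.

Now suppose that the isomorphism of marked diagrams of $T,T'$ does not lift. Order $T,T'$ as in Proposition 5. Each listed diagram has a symmetry group that is transitive on $J$. So $N_j=N$ is independent of $j$, and $\eta=\sum_j\beta_j$ is the constant $\delta/N$.

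For the diagram $I$ we have $eN=2$ in every row. In rows (a), (b), (d), $e=1$ and $N=2$. In row (c), $I=D_{p+1}^{(1)}$ with $N=2$ for even $p$, and $I=D_{p+1}^{(2)}$ with $N=1$ for odd $p$.

By (F2), $\eta=1/(2k)$, where $k$ is the number of simple ideals of $\mathfrak g$. The triad $T'$ has the same $\eta$, since $\beta'_j\circ f=\beta_j$. Hence $T,T'$ have, in some order, the same Satake diagrams and the same constants $\delta$ as $E^{[k]},E'^{[k]}$. Proposition 4 and (1) give alternative 2. ∎

## 7. Proofs of Theorems B and C

### Proof of Theorem B

Necessity is clear. For sufficiency we use the following criterion.

**(∗)** *$T\equiv T^{\rm op}$ if and only if some automorphism $c$ commuting with $\tau$ satisfies $c\theta_1c^{-1}=\tau^l\theta_1$ with $l$ odd.*

Multiplying $c$ by $\tau^{(1-l)/2}$ reduces to $l=1$. For $l=1$ the condition says exactly that conjugation by $\theta_1c$ exchanges $\theta_1$ and $\theta_2$. This proves (∗).

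Assume now that $\theta_1,\theta_2$ are conjugate in $\operatorname{Aut}\mathfrak g$.

**Simple $\mathfrak g$.** Suppose first that $T\sim T^0$, where the product $\tau_0$ of the involutions of $T^0$ has odd order $l$. By (1) we may assume $T=T^0_H$. Then $\tau^l=\exp(lH)$, and $c=\exp(lH/2)$ satisfies (∗). With $l=1$, this settles the case where $\theta_1,\theta_2$ are conjugate by an inner automorphism.

Inner conjugacy classes of involutions correspond to Satake diagrams drawn on the fixed Dynkin diagram. By Araki's list, the only Satake diagrams not invariant under all diagram symmetries are those of
$$\mathfrak{so}(1,7),\qquad\mathfrak{so}(3,5),\qquad\mathfrak{so}^*(4n)\quad(n\ge2),$$
where $\mathfrak{so}^*(8)\cong\mathfrak{so}(2,6)$. Each splits into three inner classes in type $D_4$, and into two otherwise. The outer automorphism group is transitive on ordered pairs of distinct such classes. So each of these real forms leaves one $\sim$-class to consider.

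For $\mathfrak{so}(1,7)$ this class is represented by two distinct diagram involutions $\mu_1,\mu_2$ of $D_4$. For $\mathfrak{so}(3,5)$ it is represented by $\omega\mu_1,\omega\mu_2$, where $\omega$ is the Chevalley involution, which commutes with the $\mu_i$. In both cases the product has order $3$, so the first argument applies.

For $\mathfrak{so}^*(4n)$ we may assume, using triality if $n=2$, that $\theta_i=\operatorname{Ad}J_i$ for orthogonal complex structures $J_i$ on $\mathbb R^{4n}$. The skew operators $S=J_1+J_2$ and $D=J_1-J_2$ anticommute.

Let $g=S(-S^2)^{-1/2}$ on $(\ker S)^\perp$. On $\ker S$, where $D=2J_1$, let $g$ be any orthogonal map anticommuting with $J_1$. Then $g$ is orthogonal, commutes with $S$, and anticommutes with $D$. So it exchanges $J_1$ and $J_2$.

**One cycle of $k$ simple ideals.** The involutions act on the ideals as adjacent reflections of $\mathbb Z/k$. If $k$ were even, one would stabilize two ideals and the other none, so they would not be conjugate. Hence $k$ is odd, and $\theta_1$ stabilizes a unique simple ideal $\mathfrak u$.

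The involution $\theta_1\tau^k$ is conjugate to $\theta_2$ by a power of $\tau$, and it also stabilizes only $\mathfrak u$. So $\theta_1|_{\mathfrak u}$ and $\theta_1\tau^k|_{\mathfrak u}$ are conjugate in $\operatorname{Aut}\mathfrak u$. By the simple case and (∗), some $c_0\in\operatorname{Aut}\mathfrak u$ commutes with $\tau^k$ and conjugates $\theta_1|_{\mathfrak u}$ to $\tau^k\theta_1|_{\mathfrak u}$.

Extend $c_0$ to an automorphism $c$ of $\mathfrak g$ commuting with $\tau$. The maps $c\theta_1c^{-1}$ and $\tau^k\theta_1$ agree on $\mathfrak u$, and both invert $\tau$. So they agree everywhere, and (∗) applies.

**Two cycles.** Let $c=\tau$ on $\mathfrak g_+$ and $c=1$ on $\mathfrak g_-$. The involutions $c\theta_1c^{-1}$ and $\tau\theta_1$ agree on $\mathfrak g_-$, hence everywhere. So (∗) applies. ∎

### Proof of Theorem C

**Part 1.** Necessity is clear. Conversely, the dimensions agree, so Theorem A gives $T\equiv T'$ or $T^{\rm op}\equiv T'$. In the second case
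$$(\mathfrak g,\theta_2)\cong(\mathfrak g',\theta_1')\cong(\mathfrak g,\theta_1).$$
Theorem B then gives $T\equiv T^{\rm op}\equiv T'$.

**Part 2.** Let $\mathcal W$ be the group of affine bijections of $\mathfrak a$ preserving $m$. They are isometries by (8). By part 1, $T_H\equiv T_{H'}$ if and only if $H'\in\mathcal WH$. By (1), the set to be described is therefore $\mathfrak a/\mathcal W$.

Let $\beta$ be a root, and choose $q$ with $\beta(q)=0$. The linear part of $\beta$ is a restricted root of the symmetric pair $(\mathfrak g^{\tau\exp q},\theta_1)$. Its reflection is induced by an element of $\exp(\mathfrak g^{\tau\exp q}\cap\mathfrak k_1)$, which is an automorphism of $T_q$. So the reflection in the hyperplane $\{\beta=0\}$ belongs to $\mathcal W$.

These reflections generate a normal affine reflection subgroup of $\mathcal W$, with strict fundamental domain $\bar P$. Hence $\mathfrak a/\mathcal W=\bar P/\operatorname{Stab}_{\mathcal W}(P)$.

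This stabilizer embeds in $\Gamma$. Conversely, every element of $\Gamma$ lifts to an automorphism of the Satake diagram by Proposition 5, since the two members of an exceptional pair are not isomorphic. The associated affine map $\Phi$ preserves $\Delta$ and $\mathfrak a$, and therefore preserves $m$. So the stabilizer equals $\Gamma$. ∎

## 8. The groups $\Gamma$ for simple Lie algebras

To make Theorem C explicit, one reads off the marked diagrams from the multiplicities in [M2], [BI2, §4.3] and [O]. This section relies on those tables and is not used in the proofs.

If $\theta_1,\theta_2$ are conjugate by an inner automorphism, then $\Gamma$ is the symmetry group of the extended Dynkin diagram of the restricted root system. It is trivial in type $BC_r$.

For the other $\sim$-classes of positive rank, up to the order of the involutions, $\Gamma$ is trivial except in the following cases.

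| $(\mathfrak g,\mathfrak k_1,\mathfrak k_2)$ | $\Gamma$ |
|---|---|
| $(\mathfrak{su}(2n),\mathfrak{so}(2n),\mathfrak{sp}(n))$ | dihedral of order $2n$ for $n\ge3$; $\mathbb Z_2$ for $n=2$ |
| $(\mathfrak e_6,\mathfrak{sp}(4),\mathfrak f_4)$ | $S_3$ |
| Grassmannian involutions over $\mathbb R,\mathbb C,\mathbb H$ of signatures $(a,2c-a)$ and $(c,c)$, $1\le a<c$ | $\mathbb Z_2$ |
| $(\mathfrak{su}(2a),\mathfrak{so}(2a),\mathfrak s(\mathfrak u(a)^2))$, $a\ge2$ | $\mathbb Z_2$ |
| $(\mathfrak{so}(2n),\mathfrak{so}(a)\oplus\mathfrak{so}(2n-a),\mathfrak u(n))$, $a$ even | $\mathbb Z_2$ |
| $(\mathfrak{so}(4n),\mathfrak u(2n),\mathfrak u(2n)')$ | $\mathbb Z_2$ |
| $(\mathfrak e_7,\mathfrak{su}(8),\mathfrak e_6\oplus\mathbb R)$ | $\mathbb Z_2$ |

Every class in this table has a commutative representative. So for simple $\mathfrak g$, in a $\sim$-class with no commutative representative, distinct points of the closed simplex $\bar P$ give non-isomorphic triads.

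## References

- **[A]** S. Araki, *On root systems and an infinitesimal classification of irreducible symmetric spaces*, J. Math. Osaka City Univ. 13 (1962), 1–34.
- **[BBBR]** V. Back-Valente, N. Bardy-Panse, H. Ben Messaoud, G. Rousseau, *Formes presque-déployées des algèbres de Kac–Moody: classification et racines relatives*, J. Algebra 171 (1995), 43–96.
- **[BI1]** K. Baba, O. Ikawa, *Double Satake diagrams and canonical forms in compact symmetric triads*, arXiv:2205.08410.
- **[BI2]** K. Baba, O. Ikawa, *Compact symmetric triads and symmetric triads with multiplicities*, arXiv:2506.02511.
- **[BIO]** K. Baba, O. Ikawa, S. Ohno, *The intersection of two real flag manifolds in a complex flag manifold, and the canonical form of a compact symmetric triad*, arXiv:2610.09743.
- **[BK]** K. Baba, N. Koike, *Cohomogeneity one Hermann actions and backward mean curvature flows*, arXiv:2610.21884.
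- **[He]** S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.
- **[HG]** E. Heintze, C. Groß, *Finite order automorphisms and real forms of affine Kac–Moody algebras in the smooth and algebraic category*, arXiv:0903.5431.
- **[Hm]** A. G. Helminck, *Algebraic groups with a commuting pair of involutions and semisimple symmetric spaces*, Adv. Math. 71 (1988), 21–91.
- **[K]** V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.
- **[M1]** T. Matsuki, *Double coset decompositions of reductive Lie groups arising from two involutions*, J. Algebra 197 (1997), 49–91.
- **[M2]** T. Matsuki, *Classification of two involutions on compact semisimple Lie groups and root systems*, J. Lie Theory 12 (2002), 41–68.
- **[O]** S. Ohno, *Geometric properties of orbits of Hermann actions*, arXiv:2101.00765.
- **[OV]** A. L. Onishchik, E. B. Vinberg, *Lie Groups and Algebraic Groups*, Springer, 1990.
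- **[RV]** V. Regelskis, B. Vlaar, *Pseudo-symmetric pairs for Kac–Moody algebras*, arXiv:2108.00260.
- **[S]** I. Solonenko, *Automorphisms of real semisimple Lie algebras and their restricted root systems*, arXiv:2208.01131.
- **[W]** K. Weinl, *Homogeneous isoparametric submanifolds of Hilbert space*, dissertation, Universität Augsburg, 2006.
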